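# A direct proof of Wirzenius's theorems on the $\mathcal K_{up}$-approximation property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wirzenius proved that every Banach space of cotype 2 has the $\mathcal K_{up}$-approximation property for $1\le p<2$. We prove this from the definitions, using one truncation of a random sum, the Hahn–Banach theorem and an orthogonal projection. The same viewpoint gives direct proofs of his monotonicity theorem, his solution of Kim's problem for $p=1$, and his counterexample for $p>2$. No duality theory of operator ideals is used.

## 1. Results and previous work

Spaces are real or complex Banach spaces, operators are bounded, and $a(k)$ is the $k$-th coordinate of a scalar sequence $a$. Put $E_p=\ell^{p'}$ for $1<p<\infty$, and $E_1=c_0$. A weakly $p$-summable sequence $x=(x_k)$ in $X$ defines
$$S_x:E_p\to X,\qquad S_xa=\sum_k a(k)x_k,\qquad \operatorname{co}_p(x)=S_x(B_{E_p}).$$
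Its weak norm $\|x\|_{p,w}$ equals $\|S_x\|$. The sequence is *unconditionally $p$-summable* if the weak norms of its tails tend to $0$. It is *strongly $p$-summable* if $\|x\|_p=(\sum\|x_k\|^p)^{1/p}<\infty$.

We use three operator ideals, introduced by Sinha and Karn [SK] and Kim [K1].

| $\mathcal I$ | $\mathcal I$-sequences | size of $x$ |
|---|---|---|
| $\mathcal W_p$ | weakly $p$-summable | $\lVert x\rVert_{p,w}$ |
| $\mathcal K_{up}$ | unconditionally $p$-summable | $\lVert x\rVert_{p,w}$ |
| $\mathcal{SK}_p$ | strongly $p$-summable | $\lVert x\rVert_p$ |

An operator $T:Y\to X$ belongs to $\mathcal I$ if $T(B_Y)\subset\operatorname{co}_p(x)$ for some $\mathcal I$-sequence $x$. The norm $\|T\|_{\mathcal I}$ is the infimum of the sizes of such $x$. The space $X$ has the *$\mathcal I$-AP* if the finite-rank operators are $\|\cdot\|_{\mathcal I}$-dense in $\mathcal I(Y,X)$ for every $Y$. We write AP for the classical approximation property.

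The main results of Wirzenius [W1, Theorems 3.3 and 3.1, Proposition 3.6] are the following.

**Theorem A.** *If $X$ has cotype 2, then $X$ has the $\mathcal K_{up}$-AP for all $1\le p<2$.*

**Theorem B.** *If $1\le p<q<2$, then the $\mathcal K_{up}$-AP implies the $\mathcal K_{uq}$-AP.*

**Theorem C.** *Let $1<q<2$ and let $X\subset\ell^q$ be a closed subspace without the AP. Then $X$ has the $\mathcal K_{u1}$-AP and fails the $\mathcal{SK}_1$-AP. Its dual has the $\mathcal{SK}_1$-AP and fails both the $\mathcal K_{u1}$-AP and the AP.*

Such subspaces exist by Szankowski [Sz], so Theorem C answers the case $p=1$ of Kim's Problems 1 and 2 in [K3].

**Previous proofs.** The two proofs of Theorem A that I know are both in [W1].

1. The first identifies $\mathcal K_{up}$ with a surjective hull (Muñoz–Oja–Piñeiro). It uses Fourie's duality and factorization theorems for that hull, and Kim's identity $\mathcal K_{up}=\mathcal K_{up}\circ\mathcal K_{up}$. It then applies Pisier's factorization theorem, a lemma of John, and local reflexivity.
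2. The second [W1, Remark 3.4] shows that $X^*$ has the $\mathcal{SK}_p$-AP [W2], using Maurey's theorem on $p$-summing operators and a characterization from [DPS]. It returns to $X$ through the duality theorems of Kim [K2] for $p>1$ and Lassalle–Turco [LaT] for $p=1$.

The proof of Theorem B in [W1] uses the same theory of hulls and Johnson's compact factorization. The proof of Theorem C also uses a theorem of Oja [O] and the duality theorems between the $\mathcal K_{up}$-AP and the $\mathcal{SK}_p$-AP in both directions.

**What is new.** The contribution is a proof that dispenses with this machinery. We work with $S_x$ instead of $T$ or its adjoint. The task becomes to approximate $S_x$ by finite-rank operators that vanish on its kernel. Since the domain of $S_x$ is a sequence space, coordinatewise truncation yields a diagonal factorization through $\ell^2$. For $p<2$ the diagonal is automatically compact, and the approximants are given by a formula.

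Section 2 is a complete proof of Theorem A, for all $p$ at once, using only first-course functional analysis. It also gives the $\mathcal W_p$-AP for $1\le p<2$, which [W1, Proposition 3.8] states for $p=1$ and reflexive $X$. For Theorems B and C we add three textbook facts: the existence of stable laws, the type and cotype of $\ell^q$, and Grothendieck's trace criterion for the AP.

**Credit.** The individual devices are classical. Proposition 2 is a form of a theorem of Maurey [M], and we prove it in full. Its first step adapts the truncation proof of Grothendieck's inequality (see [DJT, Chapter 1]), and its second is the Pietsch–Maurey separation argument. The projection in Lemma 3 is the idea behind the known case $p=2$ [SK, O]. The averaging over functionals in Section 4 goes back to Lindenstrauss and Pełczyński [LP].

## 2. Proof of Theorem A

Given an operator $S:E\to X$, call $F:E\to X$ *admissible* for $S$ if it has finite rank and vanishes on $\ker S$.

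**Lemma 1.** *Let $\mathcal I$ be one of the three ideals. Then $X$ has the $\mathcal I$-AP if and only if, for every $\mathcal I$-sequence $x$ and $\varepsilon>0$, there are an operator $F$ admissible for $S_x$ and an $\mathcal I$-sequence $v$ of size less than $\varepsilon$ with*
$$(S_x-F)(B_{E_p})\subset\operatorname{co}_p(v).\tag{1}$$
*For $\mathcal K_{up}$ and $\mathcal W_p$, this says exactly that each such $S_x$ is a norm limit of admissible operators.*

*Proof.* Suppose $T(B_Y)\subset\operatorname{co}_p(x)$ and $F$ is admissible. Set $T'y=Fa$ whenever $Ty=S_xa$. This is a well-defined linear map of finite rank. For $y\in B_Y$ we can take $a\in B_{E_p}$, so $T'$ is bounded and $(T-T')(B_Y)\subset(S_x-F)(B_{E_p})$. This proves sufficiency.

Conversely, the induced operator $\widehat S_x:E_p/\ker S_x\to X$ maps the unit ball into $\operatorname{co}_p(2x)$, so it belongs to $\mathcal I$. Composing its finite-rank approximants with the quotient map gives (1).

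For the last assertion, (1) implies $\|S_x-F\|\le\|v\|_{p,w}$. Equality holds for $v_k=x_k-Fe_k$. This $v$ satisfies (1), and it is an $\mathcal I$-sequence because $F$ has finite rank and $E_p^*=\ell^p$. ∎

Let $\epsilon_i$ be independent random signs. Recall that $X$ has cotype 2 with constant $C$ if
$$\Big(\sum\|z_i\|^2\Big)^{1/2}\le C\Big(\mathbb E\Big\|\sum\epsilon_iz_i\Big\|^2\Big)^{1/2}$$
for all finite families in $X$. Type 2 is the reverse inequality, up to a constant. For scalars $c_i$, expanding the fourth power gives
$$\mathbb E\Big|\sum\epsilon_ic_i\Big|^4\le3\Big(\sum|c_i|^2\Big)^2.\tag{2}$$

**Proposition 2.** *If $X$ has cotype 2 and $1\le p<2$, then every operator $S:E_p\to X$ factors as $S=UD$, with $D:E_p\to\ell^2$ compact and $U:\ell^2\to X$ bounded.*

*Proof.* Assume $\|S\|=1$. Operations on scalar sequences are coordinatewise.

*Step 1: truncation.* Fix $n$. Let $M$ be the least constant such that
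$$\Big(\sum\|Sa_i\|^2\Big)^{1/2}\le M\|\sigma\|_{E_p},\qquad\sigma=\Big(\sum|a_i|^2\Big)^{1/2},\tag{3}$$
for all finite families $(a_i)$ supported in $\{1,\dots,n\}$. Since $\|Sa\|\le\|a\|_2$, we have $M\le\sqrt n<\infty$.

Given such a family, put $\xi=\sum\epsilon_ia_i$ and $t=4C$. Write $\xi=u+v$, where $u$ keeps the coordinates with $|\xi(k)|\le t\sigma(k)$ and $v$ keeps the others. Then $\|Su\|\le t\|\sigma\|$. If $\sigma(k)=0$ then $v(k)=0$, and otherwise (2) gives
$$\mathbb E|v(k)|^2\le\frac{\mathbb E|\xi(k)|^4}{t^2\sigma(k)^2}\le\frac{3\sigma(k)^2}{t^2}.$$
Apply (3) to the finitely many values of $v$, each multiplied by the square root of its probability. We get $(\mathbb E\|Sv\|^2)^{1/2}\le(\sqrt3M/t)\|\sigma\|$. By cotype 2,
$$\Big(\sum\|Sa_i\|^2\Big)^{1/2}\le C\big(\mathbb E\|S\xi\|^2\big)^{1/2}\le C\Big(t+\frac{\sqrt3M}{t}\Big)\|\sigma\|\le\Big(4C^2+\frac M2\Big)\|\sigma\|.$$
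By minimality, $M\le8C^2$, independently of $n$.

*Step 2: separation.* Let $G$ be the real space $\ell^{p'/2}$, or $c_0$ if $p=1$. Since $p<2$, we have $G^*=\ell^s$ with $s<\infty$. Consider the set
$$\Big\{\sum|a_i|^2:\ \sum\|Sa_i\|^2=1\Big\}\subset G,$$
where $(a_i)$ runs over finite families of finitely supported vectors. It is convex, as one sees by rescaling and concatenating two families. By Step 1, its elements have norm at least $(8C^2)^{-2}$.

By Hahn–Banach, some $w\in\ell^s$ is at least $1$ on this set. Replacing $w$ by $|w|$, we may assume $w\ge0$. Taking one-element families, and then using density, we obtain
$$\|Sa\|^2\le\sum_kw(k)|a(k)|^2\qquad(a\in E_p).$$

Define $Da=\sqrt w\,a$. Hölder's inequality gives $\|D:E_p\to\ell^2\|^2\le\|w\|_s$. The same estimate for the tails of $w$ shows that $D$ is compact. Since $\|Sa\|\le\|Da\|$, the rule $U(Da)=Sa$ defines a contraction on the range of $D$. Extend it by continuity, and by zero on the orthogonal complement. ∎

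**Lemma 3.** *Suppose $S=UD$, with $D:E\to\ell^2$ compact and $U:\ell^2\to X$ bounded. Then there are admissible operators $F_n$ and numbers $\delta_n\to0$ such that*
$$(S-F_n)(B_E)\subset\delta_nU(B_{\ell^2}).$$

*Proof.* Let $P$ be the orthogonal projection onto $(\ker U)^\perp$, and $P_n$ the projection onto the first $n$ coordinates. Put
$$F_n=UP_nPD.$$
If $Sa=0$, then $PDa=0$, so $F_n$ is admissible. Also $S-F_n=U(I-P_n)PD$. Finally, $\delta_n=\|(I-P_n)PD\|\to0$ because $PD$ is compact. ∎

**Proof of Theorem A.** By Proposition 2 and Lemma 3, every operator $E_p\to X$ is a norm limit of admissible operators. By Lemma 1, $X$ has both the $\mathcal K_{up}$-AP and the $\mathcal W_p$-AP. ∎

## 3. Proof of Theorem B

For $1\le p<q<2$ there are scalar random variables $\theta_k$ such that, for finitely supported $a$,
$$\Big\|\sum a(k)\theta_k\Big\|_{L^p}=\|a\|_q.\tag{4}$$
Indeed, take independent variables with the $q$-stable law $\mathbb Ee^{i\operatorname{Re}(z\theta)}=e^{-|z|^q}$, which has a finite $p$-th moment [ST, Chapters 1–2]. The sum has the law of $\|a\|_q\theta_1$, so it suffices to normalize.

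Part (b) of the next lemma is for Theorem C.

**Lemma 4.** *Let $x$ be a sequence in $X$.*

*(a) If $1\le p<q<2$ and $x$ is unconditionally $q$-summable, then $\operatorname{co}_q(x)\subset\operatorname{co}_p(y)$ for some unconditionally $p$-summable $y$.*

*(b) If $X$ has type 2 and $\|x\|_2<\infty$, then $\operatorname{co}_2(x)\subset\operatorname{co}_1(y)$ for some $y$ with $\|y\|_1<\infty$.*

*Proof.* In (b) put $p=1$ and $q=2$. Let $N_p,N_q$ denote the weak norms in (a) and the strong norms in (b).

First let $x=(x_1,\dots,x_m)$ be finite. We choose finitely-valued random variables $\eta_k$ with $\|a\|_q\le\|\sum a(k)\eta_k\|_{L^p}$ for all $a$.

- In (a), take $\sum_{k\le m}\|\eta_k-2\theta_k\|_{L^p}\le1$. By (4), $\|\sum a(k)\eta_k\|_{L^p}$ lies between $\|a\|_q$ and $3\|a\|_q$.
- In (b), take $\eta_k=\sqrt3\,\epsilon_k$. The bound follows from (2) and Hölder's inequality $\mathbb E|\xi|^2\le(\mathbb E|\xi|)^{2/3}(\mathbb E|\xi|^4)^{1/3}$.

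Put $\zeta=\sum\eta_kx_k$, and let $y$ list the vectors $\mathbb P(\zeta=z)^{1/p}z$ as $z$ runs over the values of $\zeta$. For $f\in X^*$,
$$\sup_{\operatorname{co}_q(x)}|f|=\|(f(x_k))\|_q\le\|f(\zeta)\|_{L^p}=\|(f(y_j))\|_p=\sup_{\operatorname{co}_p(y)}|f|.$$
Both hulls are compact and absolutely convex, so $\operatorname{co}_q(x)\subset\operatorname{co}_p(y)$. Moreover $N_p(y)\le cN_q(x)$ with $c$ independent of $x$. In (a) we can take $c=3$. In (b) this follows from $\|y\|_1=\mathbb E\|\zeta\|$ and type 2.

In general, cut $x$ into consecutive finite blocks $x^1,x^2,\dots$ with $N_q(x^n)=O(4^{-n})$. Choose $y^n$ for $x^n$ as above, and let $y$ be the concatenation of the blocks $2^ny^n$. It has the required summability because $\sum2^nN_p(y^n)<\infty$. Each point of $\operatorname{co}_q(x)$ can be written as $\sum_nS_{y^n}b^n$ with $\|b^n\|_{p'}\le1$. It therefore equals $S_yb$, where $b\in B_{E_p}$ is the concatenation of the blocks $2^{-n}b^n$. ∎

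**Proof of Theorem B.** Let $X$ have the $\mathcal K_{up}$-AP and let $x$ be unconditionally $q$-summable. By Lemma 4(a), $\widehat S_x:E_q/\ker S_x\to X$ belongs to $\mathcal K_{up}$, so it is a norm limit of finite-rank operators. Hence $S_x$ is a norm limit of admissible operators, and Lemma 1 applies. ∎

## 4. Proof of Theorem C

By Khintchine's inequality, the subspace $X$ of $\ell^q$ has cotype 2 and the quotient $X^*$ of $\ell^{q'}$ has type 2 [DJT, Chapter 11]. In particular, **$X$ has the $\mathcal K_{u1}$-AP** by Theorem A.

**$X^*$ has the $\mathcal{SK}_1$-AP.** Let $\sum\|z_k\|<\infty$ in $X^*$. Write $z_k=d_ky_k$ with $d_k=\|y_k\|=\|z_k\|^{1/2}$. Then $S_z=S_yD$, where $D=\operatorname{diag}(d_k):c_0\to\ell^2$ is compact and $\|y\|_2<\infty$. Lemma 4(b) gives $\operatorname{co}_2(y)\subset\operatorname{co}_1(v)$ with $\|v\|_1<\infty$. Lemma 3 then gives admissible $F_n$ with
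$$(S_z-F_n)(B_{c_0})\subset\operatorname{co}_1(\delta_nv),\qquad\delta_n\to0.$$
Now apply Lemma 1.

The negative assertions all rest on one observation.

**Lemma 5.** *Let $S:E\to Z$ be an operator, $a_n\in E$ and $g_n\in Z^*$. Suppose that $\sum g_n(z)a_n$ converges to an element of $\ker S$ for every $z\in Z$. Then $\sum g_n(Fa_n)=0$ for every admissible $F$.*

*Proof.* The operator $F$ is a finite sum of operators $\varphi(\cdot)z$ with $\varphi\in E^*$ vanishing on $\ker S$. For each of these, the series equals $\varphi(\sum g_n(z)a_n)=0$. ∎

Since $X$ fails the AP, Grothendieck's criterion [LT, Theorem 1.e.4] gives $x_n\in X$ and $f_n\in X^*$ with $\sum\|f_n\|\|x_n\|<\infty$ and
$$\sum f_n(x_n)=1,\qquad\sum f_n(z)x_n=0\quad(z\in X).\tag{5}$$
After rescaling, we may assume that $\sum\|x_n\|<\infty$, $\|f_n\|\le1$ and $\|f_n\|\to0$.

**$X$ fails the $\mathcal{SK}_1$-AP.** Suppose $F$ is admissible for $S_x:c_0\to X$ and (1) holds. Put $u_n=(S_x-F)e_n$. Lemma 5, with $a_n=e_n$ and $g_n=f_n$, gives $\sum f_n(u_n)=1$. By (1),
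$$\sum_n|f(u_n)|=\|f\circ(S_x-F)\|\le\sum_j|f(v_j)|\qquad(f\in X^*).$$
Apply this to $f(z)=\sum_{k\le N}\theta_kz(k)$, with $\theta_k$ as in (4) for $p=1$. Taking expectations and letting $N\to\infty$ gives $\sum\|u_n\|\le\sum\|v_j\|$. Thus $\|v\|_1\ge1$, and the condition of Lemma 1 fails.

**$X^*$ fails the $\mathcal K_{u1}$-AP and the AP.** Extend $f_n$ to $b_n\in\ell^{q'}$ with the same norm. As $\|b_n\|\to0$, the tails of the $b_n$ are uniformly small. So we can cut $\mathbb N$ into consecutive finite intervals $I_0,I_1,\dots$ with $\|b_n1_{I_j}\|\le4^{-j}$ for all $n$ and $j$. Put $d=2^{-j}$ on $I_j$ and $a_n=b_n/d$. Then $\|a_n\|_{q'}\le2$.

Define $S:\ell^{q'}\to X^*$ by $Sa=(da)|_X$, so that $Sa_n=f_n$. Since $d(k)\to0$, the operator $S$ is compact and $(Se_k)$ is unconditionally $q$-summable.

For $g\in X^*$, the series $\sum g(x_n)a_n$ converges absolutely. Its image under $S$ is the functional $z\mapsto g(\sum f_n(z)x_n)$, which is zero by (5). So Lemma 5 applies with $g_n$ the evaluation at $x_n$. For every admissible $F$ it gives
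$$1=\sum\big((S-F)a_n\big)(x_n)\le2\|S-F\|\sum\|x_n\|.$$
By Lemma 1, $X^*$ fails the $\mathcal K_{uq}$-AP. By Theorem B, it fails the $\mathcal K_{u1}$-AP. It also fails the AP, since otherwise the compact operator $S$ would be a norm limit of admissible operators $RS$ with $R$ of finite rank. ∎

## 5. The counterexample for $p>2$

Lemmas 1 and 5 also give the remaining result announced in the abstract of [W1], namely its Proposition 4.1. We use the same reweighting of Davie's matrix, but need no theory of $r$-nuclear or quasi-$r$-nuclear operators.

**Theorem D.** *For $2<p,q<\infty$, some closed subspace of $\ell^q$ fails the $\mathcal{SK}_r$-AP for all $p\le r<\infty$.*

*Proof.* Davie's theorem [LT, Theorem 2.d.3] provides a matrix $A=(a_{kj})$ and numbers $\lambda_k>0$ with $A^2=0$, $\sum a_{kk}\ne0$, $|a_{kj}|\le\lambda_k$, and $\sum\lambda_k^b<\infty$ for all $b>2/3$. Fix $b=(1+1/\min(p,q))^{-1}>2/3$. Let $X\subset\ell^q$ be the closed span of the rows $(\lambda_j^{b/q}a_{kj})_j$.

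Given $r\ge p$, put $m=\max(r,q)$ and
$$x_k=\lambda_k^{b/r-1}(\lambda_j^{b/q}a_{kj})_j,\qquad\gamma_k=\lambda_k^{1-b/r-b/q},\qquad f_k(z)=\gamma_kz(k).$$
Then $\|x_k\|=O(\lambda_k^{b/r})$, so $\|x\|_r<\infty$. Our choice of $b$ gives $1-b/r-b/q\ge b/m'$, so $\gamma\in\ell^{m'}\subset\ell^{r'}$. Hence $z\mapsto(f_k(z))_k$ is bounded from $X$ to $\ell^{r'}$. Because $A^2=0$, it maps each $x_i$, and so all of $X$, into $\ker S_x$. Also $f_k(x_k)=a_{kk}$.

Suppose $F$ is admissible and $(S_x-F)(B_{E_r})\subset\operatorname{co}_r(v)$. Put $c=(\sum_j|v_j|^r)^{1/r}$. By Hölder's inequality, $|(S_x-F)e_k|\le c$ coordinatewise. The triangle inequality in $\ell^{m/r}$ gives $\|c\|_m^r\le\sum\|v_j\|_m^r\le\|v\|_r^r$. By Lemma 5,
$$0<\Big|\sum a_{kk}\Big|=\Big|\sum f_k\big((S_x-F)e_k\big)\Big|\le\sum\gamma_kc(k)\le\|\gamma\|_{m'}\|v\|_r.$$
So $\|v\|_r$ cannot be arbitrarily small, and Lemma 1 finishes the proof. ∎
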